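\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\title{Cauchy's determinant and lower bounds for Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We give a short proof, with explicit constants, of polynomial lower bounds for the degrees of roots of unity and of torsion points on elliptic curves. It consists of applying the product formula to one Cauchy determinant.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show by elementary means that a torsion point of large order has large degree. The model case is a primitive $n$-th root of unity $\zeta_n$, whose degree has been known since Gauss. The case of interest is a point $P$ of order $n$ on the Legendre curve
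\begin{align*}
E_\lambda:\ y^2=x(x-1)(x-\lambda),\qquad \lambda\in\overline{\Q}\setminus\{0,1\}.
\end{align*}
Schmidt \cite{Schmidt} treated the two cases by a common method. His main result \cite[Corollary 3]{Schmidt} is that
\begin{align}\label{main}
[\Q(\lambda,P):\Q]\geq \delta_1(1+h(\lambda))^{-\delta_2}n^{\delta_3}
\end{align}
with effective absolute constants $\delta_1,\delta_2,\delta_3>0$, where $h$ is the absolute logarithmic Weil height. We prove (\ref{main}) with $\delta_1=10^{-4}$, $\delta_2=1$ and $\delta_3=1/2$. In fact we obtain the lower bound $10^{-4}n/(h(\lambda)+\log n)$ for $n\geq2$, and a similar one for $\zeta_n$ (see Corollaries \ref{unity} and \ref{elliptic}).

Bounds of this quality are not new, and our contribution is the proof. They go back to Masser \cite{Masser} and David \cite{David}, who used auxiliary functions from transcendence theory. Schmidt's argument rests on counting algebraic points on Pfaffian surfaces, on Ax's theorem and on uniform estimates for the $\wp$-function. Binyamini \cite{Binyamini} carried his strategy over to abelian varieties, for which Gao and Gu \cite{GG} have recently given an approach through Arakelov geometry. Merel's theorem \cite{Merel}, lately reproved by Yap \cite{Yap}, removes the dependence on the curve but does not give a polynomial bound.

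Closer to us is the method of Hindry and Silverman \cite{HS}, refined by Petsche \cite{Petsche} and by Baker and Petsche \cite{BaP}. It sums local N\'eron heights over the differences of torsion points, using Elkies' inequality for Green's functions and the Tate uniformization. Closest of all is Baker's work \cite{Baker}, which builds on Mahler and on Benedetto \cite{Benedetto}. Baker bounds a Vandermonde determinant at all places, gains at one archimedean place by the pigeonhole principle, and applies the product formula. This needs dynamical Green's functions and a basis of polynomials made from the iterates of a rational map. It gives the lower bound $cn/\log n$, with $c$ depending on the curve in an unspecified way.

We keep this outline but use Cauchy's determinant, which leads to a general statement about finite subsets of a number field $K$ of degree $d$. For a place $v$ of $K$ let $d_v$ be the local degree, and let $|\cdot|_v$ extend the usual or a $p$-adic absolute value of $\Q$. For a finite set $C\subset K$ put
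\begin{align*}
h(C)=\frac1d\sum_v d_v\log\max\big(\{1\}\cup\{|c|_v;\ c\in C\}\big).
\end{align*}

\begin{thm}\label{count}
Let $S\subset K$ be a set of $N\geq1$ elements, let $w:S\rightarrow K\setminus\{0\}$ be any function, and put
\begin{align*}
C=\left\{\frac{w(a)w(b)}{(a-b)^2};\ a,b\in S,\ a\neq b\right\}.
\end{align*}
Then $N\leq 101+404\,d\,(h(C)+\log N)$.
\end{thm}

On $E_\lambda$ we let $S$ consist of abscissas of multiples of $P$ and take $w=2y$. By the addition law each element of $C$ is then a difference of two such abscissas. So all we need to know about torsion points is an upper bound for $|x|_v$. No zero estimate is required, since the determinant is an explicit product. Nor do we use canonical heights, Green's functions, reduction types or the behaviour of the periods as $E_\lambda$ degenerates. The Pfaffian counting theorems that serve as tools in \cite{Schmidt} are neither used nor reproved.

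Theorem \ref{count} is proved in section \ref{determinants}. Section \ref{torsion} contains the applications, first to roots of unity and then to elliptic curves.

\section{Discs and determinants}\label{determinants}

We first separate two large subsets of a finite set in the plane by an annulus. The device of taking a smallest disc is borrowed from computational geometry, see for example \cite{HarPeled}.

\begin{lemma}\label{annulus}
Let $r\geq2$ be an integer and let $S\subset\C$ be a finite set with more than $101(r-1)$ elements. There are $z_0\in\C$, $\rho>0$ and distinct $a_1,\dots,a_r,b_1,\dots,b_r\in S$ such that
\begin{align*}
|a_i-z_0|\leq\rho,\qquad |b_i-z_0|\geq7\rho\qquad(i=1,\dots,r).
\end{align*}
\end{lemma}

\begin{proof}
Among the closed discs containing at least $r$ points of $S$ take one of least radius $\rho$. Call its centre $z_0$ and choose the $a_i$ in it. The square with centre $z_0$ and side $14\rho$ is a union of $100$ squares of side $7\rho/5<\sqrt2\rho$. Each of these lies in a disc of radius less than $\rho$, and so contains at most $r-1$ points of $S$. This leaves at least $r$ points outside the large square, and we choose the $b_i$ among them.
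\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We may assume that $r=\lceil N/101\rceil\geq2$. Fix an embedding $K\subset\C$, with corresponding place $v_0$, and take $a_i,b_i\in S$ from Lemma \ref{annulus}. Recall Cauchy's identity
\begin{align*}
\det\left(\frac1{a_i-b_j}\right)_{1\leq i,j\leq r}=\frac{\prod_{i<j}(a_i-a_j)(b_j-b_i)}{\prod_{i,j}(a_i-b_j)}.
\end{align*}
After fixing a square root of each value of $w$, it gives
\begin{align}\label{cauchy}
\Delta:=\left(\det\left(\frac{\sqrt{w(a_i)}\sqrt{w(b_j)}}{a_i-b_j}\right)_{i,j}\right)^2
=\prod_{i}\frac{w(a_i)w(b_i)}{(a_i-b_i)^2}\prod_{i<j}\kappa_{ij}^2,
\end{align}
where $\kappa_{ij}$ is the cross-ratio
\begin{align*}
\kappa_{ij}=\frac{(a_i-a_j)(b_j-b_i)}{(a_i-b_j)(a_j-b_i)}.
\end{align*}
The right side of (\ref{cauchy}) shows that $\Delta$ is a non-zero element of $K$.

Let $M_v$ be the maximum in the definition of $h(C)$, and extend $|\cdot|_v$ to $\overline K$. The square of each entry of the matrix in (\ref{cauchy}) lies in $C$. So the ultrametric inequality and Hadamard's inequality give
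\begin{align*}
|\Delta|_v\leq M_v^r\quad(v\text{ finite}),\qquad |\Delta|_v\leq (rM_v)^r\quad(v\text{ infinite}).
\end{align*}
At $v_0$ we use the product in (\ref{cauchy}) instead. Cross-ratios are invariant under affine maps, so to estimate them we may suppose that $z_0=0$ and $\rho=1$. Then
\begin{align*}
|\kappa_{ij}|=\frac{|a_i-a_j|\,|1/b_i-1/b_j|}{|1-a_i/b_j|\,|1-a_j/b_i|}\leq\frac{2\cdot(2/7)}{(6/7)^2}=\frac79<e^{-1/4}.
\end{align*}
Hence $|\Delta|_{v_0}\leq M_{v_0}^r e^{-r(r-1)/4}$. As $d_{v_0}\geq1$, the product formula yields
\begin{align*}
0=\sum_v d_v\log|\Delta|_v\leq rd\,(h(C)+\log r)-\frac{r(r-1)}4.
\end{align*}
Thus $r\leq1+4d(h(C)+\log r)$, and the theorem follows from $r\leq N\leq101r$.
\end{proof}

\section{Torsion points}\label{torsion}

In both applications we use that $\sum d_v\log|n|_v^{-1}=d\log n$, where the sum is over the finite places.

\begin{corollary}\label{unity}
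For $n\geq2$ we have
\begin{align*}
[\Q(\zeta_n):\Q]\geq\frac{n}{2200\log n}.
\end{align*}
\end{corollary}

\begin{proof}
Let $K=\Q(\zeta_n)$, let $S$ be the set of $n$-th roots of unity and put $w(a)=a$. For $c\in C$ we have $|c|_v=|1-\xi|_v^{-2}$ with $\xi\in S\setminus\{1\}$. If $v$ is finite then $|1-\xi|_v\geq|n|_v$, because $\prod_{k=1}^{n-1}(1-\zeta_n^k)=n$. If $v$ is infinite then $|1-\xi|_v\geq2\sin(\pi/n)\geq1/n$. So $h(C)\leq4\log n$, and Theorem \ref{count} gives $n\leq101+2020\,d\log n\leq2200\,d\log n$.
\end{proof}

This contains the lower bound $n^{1/40}(\log n)^{-1/2}/6$ of \cite[Corollary 1]{Schmidt}, which is at most $1$ for $4\leq n\leq6^{40}$ and is smaller than ours for larger $n$.

For elliptic curves we need the analogue of the two estimates for $1-\xi$. It is classical, the finite places being a weak form of the theorem of Lutz, Nagell and Cassels, and we include a proof. We use two textbook facts.
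\begin{itemize}
\item[(a)] The abscissa of a point $Q\neq O$ of $E_\lambda$ with $nQ=O$ is a root of the squared division polynomial $\psi_n^2=n^2x^{n^2-1}+\cdots$, whose coefficients lie in $\Z[\lambda]$ \cite[Exercise 3.7]{Silverman}.
\item[(b)] For complex $\lambda\neq0,1$ there is a holomorphic covering homomorphism $\exp_E:\C\rightarrow E_\lambda(\C)$ under which $-dx/(2y)$ pulls back to $dz$ \cite[VI.5]{Silverman}.
\end{itemize}

\begin{lemma}\label{size}
Let $\lambda\in K\setminus\{0,1\}$ and $n\geq2$. If $Q\in E_\lambda(K)$ satisfies $Q\neq O$ and $nQ=O$, then
\begin{align*}
|x(Q)|_v\leq\max\{1,|\lambda|_v\}\cdot
\begin{cases}
|n|_v^{-2}&\text{if $v$ is finite},\\
16n^2&\text{if $v$ is infinite}.
\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
We may enlarge $K$ to contain $\lambda^{1/2}$. Then $(x,y)\mapsto(x/\lambda,y/\lambda^{3/2})$ is an isomorphism from $E_\lambda$ to $E_{1/\lambda}$, so it suffices to treat the case $|\lambda|_v\leq1$. If $v$ is finite, (a) shows that $n^2x(Q)$ is integral at $v$, as required.

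If $v$ is infinite we work in $\C$. For $|t|<1$ put
\begin{align*}
g(t)=(1-t^2)^{-1/2}(1-\lambda t^2)^{-1/2},\qquad z(t)=\int_0^tg(s)\,ds,\qquad \phi(t)=\left(\frac1{t^2},\frac1{t^3g(t)}\right),
\end{align*}
with $g(0)=1$ and $\phi(0)=O$. Then $\phi$ is a holomorphic map to $E_\lambda(\C)$ under which $-dx/(2y)$ pulls back to $g(t)\,dt$. Thus $\phi(t)=\exp_E z(t)$ by (b). The binomial series gives $|g(t)-1|\leq(1-|t|^2)^{-1}-1$, and therefore
\begin{align}\label{log}
|z(t)-t|\leq|t|/3\qquad\text{for }|t|\leq1/2.
\end{align}

Suppose that $|x(Q)|>16n^2$. Then $Q=\phi(t)$ for one of the two square roots $t$ of $1/x(Q)$, and $0<|t|<1/(4n)$. By (\ref{log}) the number $u=nz(t)$ satisfies $0<|u|<1/3$. On the circle $|s|=1/2$ we have
\begin{align*}
|(z(s)-u)-s|<1/6+1/3=|s|.
\end{align*}
By Rouch\'e's theorem $z(s)=u$ for some $s$ with $|s|<1/2$, and $s\neq0$ since $u\neq0$. Hence $nQ=\exp_Eu=\phi(s)\neq O$, a contradiction.
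\end{proof}

We can now prove the main result.

\begin{corollary}\label{elliptic}
Let $\lambda\neq0,1$ be algebraic, let $P\in E_\lambda(\overline\Q)$ have order $n\geq2$, and put $d=[\Q(\lambda,P):\Q]$. Then
\begin{align*}
d\geq\frac{n}{10^4(h(\lambda)+\log n)}\geq10^{-4}(1+h(\lambda))^{-1}n^{1/2}.
\end{align*}
In particular \eqref{main} holds, the case $n=1$ being trivial.
\end{corollary}

\begin{proof}
The second inequality follows from $\log n\leq n^{1/2}$. For the first we may assume $n\geq3$. Let $K=\Q(\lambda,P)$ and write $kP=(x_k,y_k)$ for integers $k$ not divisible by $n$. For $1\leq k<n/2$ the $x_k$ are distinct and the $y_k$ are non-zero. So in Theorem \ref{count} we can take
\begin{align*}
S=\{x_k;\ 1\leq k<n/2\},\qquad w(x_k)=2y_k,
\end{align*}
and then $(n-2)/2\leq N\leq n$. For distinct $k,l$ in this range neither $k+l$ nor $k-l$ is divisible by $n$, and the addition law reads
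\begin{align*}
x_{k\pm l}=\left(\frac{y_k\mp y_l}{x_k-x_l}\right)^2+1+\lambda-x_k-x_l.
\end{align*}
Subtracting one of these equations from the other gives
\begin{align*}
\frac{w(x_k)w(x_l)}{(x_k-x_l)^2}=x_{k-l}-x_{k+l}.
\end{align*}
We apply Lemma \ref{size} to both terms on the right, losing a factor $2$ at the infinite places. Summing over all places we find
\begin{align*}
h(C)\leq h(\lambda)+2\log n+\log(32n^2)\leq h(\lambda)+9\log n.
\end{align*}
Theorem \ref{count} now gives
\[
n\leq2N+2\leq204+808\,d\,(h(\lambda)+10\log n)\leq10^4d\,(h(\lambda)+\log n).\qedhere
\]
\end{proof}

\begin{thebibliography}{Mas89}

\bibitem[Bak06]{Baker} M. Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

\bibitem[BP05]{BaP} M. Baker and C. Petsche, \emph{Global discrepancy and small points on elliptic curves}, Int. Math. Res. Not. (2005), no. 61, 3791--3834.

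\bibitem[Ben07]{Benedetto} R. L. Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. \textbf{608} (2007), 123--153.

\bibitem[Bin20]{Binyamini} G. Binyamini, \emph{Point counting for foliations over number fields}, arXiv:2009.00892.

\bibitem[Dav97]{David} S. David, \emph{Points de petite hauteur sur les courbes elliptiques}, J. Number Theory \textbf{64} (1997), 104--129.

\bibitem[GG26]{GG} Z. Gao and K. Gu, \emph{Uniformity in rational torsion and small points on abelian varieties}, arXiv:2608.22285.

\bibitem[Har11]{HarPeled} S. Har-Peled, \emph{A simple proof of the existence of a planar separator}, arXiv:1105.0103.

\bibitem[HS99]{HS} M. Hindry and J. H. Silverman, \emph{Sur le nombre de points de torsion rationnels sur une courbe elliptique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 97--100.

\bibitem[Mas89]{Masser} D. W. Masser, \emph{Counting points of small height on elliptic curves}, Bull. Soc. Math. France \textbf{117} (1989), 247--265.

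\bibitem[Mer96]{Merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem[Pet06]{Petsche} C. Petsche, \emph{Small rational points on elliptic curves over number fields}, New York J. Math. \textbf{12} (2006), 257--268.

\bibitem[Sch18]{Schmidt} H. Schmidt, \emph{Counting rational points and lower bounds for Galois orbits}, arXiv:1802.02192.

\bibitem[Sil09]{Silverman} J. H. Silverman, \emph{The arithmetic of elliptic curves}, second ed., Graduate Texts in Mathematics, vol. 106, Springer, 2009.

\bibitem[Yap26]{Yap} J. W. Yap, \emph{A new proof of Merel's uniform boundedness theorem}, arXiv:2611.39721.

\end{thebibliography}

\end{document}
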